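# Exact velocity dependence of second-order self-force terms at O(G⁵) and O(G⁶) in supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed forms for second-order self-force terms in the potential-region radial action of two half-BPS black holes in maximal supergravity. At fifth order in Newton's constant this sector was known only as a velocity series. We obtain its complete tail divergence and two of the six coefficients of its finite part, which is a polynomial in the BPS-angle variable. This proves two relations between the first and second self-force orders that had been inferred from the series. We also obtain the leading coefficient at sixth order, corresponding to five loops, exactly in the velocity and the masses. The calculation replaces integral reduction by a solvable retarded–advanced two-body problem and by the Coulomb form of waves in the field of one black hole. The other four finite fifth-order coefficients are not determined here.

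## Introduction

Planned gravitational-wave detectors will require much more precise models of the two-body problem. Scattering calculations contribute through the post-Minkowskian (PM) expansion, which is perturbative in Newton's constant $G$ and keeps the full velocity dependence. Each order is polynomial in the masses [1], and its terms are organized by the self-force (SF) expansion. The 2SF sector first appears at 5PM, or four loops.

In Einstein gravity, the 5PM 2SF potential region was computed as a velocity series in Ref. [2], and a conservative result exact in velocity followed in Ref. [3]. The 2SF results beyond 5PM that we know of use slow-motion or static limits [4].

In $\mathcal N=8$ supergravity [5], the 5PM potential region is known exactly at 1SF [6]. Bern et al. [7] computed eleven orders of its velocity expansion at 2SF. Their divergent and finite parts are polynomials in a BPS-angle variable $c_\phi$, with three and six coefficient functions respectively. They observed that the 2SF divergence appears to be an elementary multiple of the 1SF divergence, and that one finite coefficient behaves in the same way. They left the closed form open.

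In this paper we find five of these nine functions exactly, prove both observations, and carry the highest power of $c_\phi$ to 6PM. The results are Eqs. (26)–(29).

Several ingredients have precedents. The probe angle in this theory equals that of a cubic scalar model [5,8]. Retarded–advanced models are long known to be solvable [9], and the time-symmetric action has been split into two such models for collinear motion [10]. Tail poles are tied to the energy loss in Einstein gravity [11], where part of the one-loop waveform is also proportional to the tree waveform [12]. We derive the versions we need below.

## From Worldlines to Classical Observables

Classically, the two black holes are null particles in six-dimensional Einstein gravity, smeared over two compact directions [5]. Their velocities are $U_i=(u_i,n_i)$, with compact unit vectors obeying $n_1\cdot n_2=\cos\phi$. We use mostly-minus signature, $D=4-2\epsilon$, and total momentum $P$ with $P^2=E^2=m_1^2+m_2^2+2m_1m_2\sigma$. Primes on functions denote $\partial_\sigma$ at fixed $\phi$. We define

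$$
\begin{gathered}
p=\sqrt{\sigma^2-1},\quad \theta=\operatorname{arccosh}\sigma,\quad \Delta=\theta/p,\quad g=-c_\phi=\sigma-\cos\phi,\\
f=2Gg^2,\quad \beta=f',\quad \kappa=(f\Delta)',\quad \mathcal M=m_1^2+m_2^2+2m_1m_2\Delta .
\end{gathered}\tag{1}
$$

Note that $p^2\Delta'=1-\sigma\Delta$. The scattering angle is $\chi=-\partial I_r/\partial J$, with $J=m_1m_2\,pb/E$. In the normalization of Ref. [7], Eq. (19), the 5PM radial action is

$$
I_{r,5}=-\frac{4G^5c_\phi^4m_1m_2}{p\,b^4}\Big[(m_1^4+m_2^4)T_0+m_1m_2(m_1^2+m_2^2)T_1+m_1^2m_2^2T_2\Big].\tag{2}
$$

Here $T_n=\tilde I^{n\rm SF,div}_{r,5}/\epsilon+\tilde I^{n\rm SF,fin}_{r,5}$, up to finite multiples of the divergent part. These multiples have degree four in $c_\phi$ and do not affect our results.

We first isolate the highest powers of $c_\phi$. In de Donder gauge, with a quadratic worldline action, each worldline vertex emits one graviton and carries at most two factors $n_i$. The angle $\phi$ enters only through $n_1\cdot n_2$. A graph with $N_i$ such vertices on line $i$ therefore has degree at most $2\min(N_1,N_2)$ in $c_\phi$.

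At order $G^n$ we have $N_1+N_2\le 2n$, with equality only if there are no bulk vertices. A propagating compact coordinate, or the trace term of a graviton propagator, removes two factors of the same $n_i$ and also costs two powers. Potential-region exchanges within one line are scaleless, and the remaining exchanges sum to the time-symmetric propagator. Hence the coefficients of $c_\phi^{2n}$ and $c_\phi^{2n-1}$ follow from the Fokker action

$$
S=-\sum_i\frac{m_i}{2}\int d\tau_i\,(u_i^2+1)+m_1m_2\iint d\tau_1d\tau_2\,f_\gamma\,\delta(x^2),\qquad f_\gamma=f+\beta(\gamma-\sigma),\tag{3}
$$

taken through first order in $\beta$, where $x=x_1-x_2$ and $\gamma=u_1\cdot u_2$. These coefficients are finite and can be computed in four dimensions.

The divergence is related to the momentum $P_{\rm rad}$ radiated by the potential-region source, without rescattering:

$$
I_r\big|_{\rm pole}=-\frac{G}{2\epsilon}\,P\cdot P_{\rm rad}.\tag{4}
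$$

In Einstein gravity this relation [11] was verified at 2SF in Ref. [2]. We now derive it for our system through $G^5$.

Short-distance poles would correspond to worldline counterterms. Operators linear in the field strengths vanish by the field equations, and cubic ones contribute only at order $r^{-6}$. Quadratic ones are not renormalized, because in the wave equation (21) below each insertion of the body's own field raises the power of $r$ by one.

Long-distance poles come from subgraphs joining $j$ multipole sources of the whole binary. These are $(j-1)$-loop vacuum integrals in three dimensions, and they can diverge logarithmically only for odd $j$. At least two sources must be time dependent, each costing a power of $G$, so $j=5$ starts at $G^6$.

For $j=3$, the pole is minus the ultraviolet pole of the same integral with unexpanded propagators. It is polynomial in the squared frequencies and insensitive to boundary conditions. We may therefore read it off from the $\int dr/r$ term of the cubic Einstein action evaluated on retarded fields.

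Only the $1/r$ parts of these fields contribute. On them $\partial_M=n_M\partial_u$, where $u=t-r$ and $n=(1,\hat{\mathbf x})$. The harmonic gauge condition makes $n^M\bar h_{MN}=4GP_N/r$ independent of $u$. Both derivatives in the vertex must then contract with the undifferentiated field. This leaves $\frac12h_{MN}t^{MN}$, with $t^{MN}=n^Mn^Nr^{-2}\,dE_{\rm rad}/du\,d\Omega$. Its integral is $2G\,P\cdot P_{\rm rad}\int^\infty dr\,r^{-1+4\epsilon}$, which gives Eq. (4).

## Computational Setup

We first solve the model in which $\delta(x^2)$ in Eq. (3) is replaced by $\mathcal G_+$, where $\mathcal G_\pm=2\Theta(\pm x^0)\delta(x^2)$. Each point of one worldline then interacts with a single point of the other. Labeling both points by one parameter $s$ makes the action local, with constraint $x^2=0$ and interaction $m_1m_2\int d\tau_1 f_\gamma/\rho_2$, where $\rho_i=u_i\cdot x$. All formulae hold through first order in $\beta$.

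The einbein equation and the canonical momentum of body 1 are

$$
u_1^2=1-\frac{2m_2(f-\sigma\beta)}{\rho_2},\qquad K_1=m_1u_1-\beta m_1m_2\frac{u_2}{\rho_2}+\frac A2x,\qquad A=\frac{m_1m_2f_\gamma}{\rho_1\rho_2}.\tag{5}
$$

Those of body 2 follow by exchanging labels at fixed $x$. The momenta are defined up to opposite shifts along $x$.

Set $h_i=(K_i^2-m_i^2)/2$ and $\ell_i=K_i\cdot x$. Then $\ell_1=m_1(\rho_1-\beta m_2)$ and $2h_1=A\ell_1-2m_1^2m_2f_\gamma/\rho_2$. For $\beta=0$, squaring $P=K_1+K_2$ gives $\gamma=\sigma$, so $f_\gamma=f+O(\beta^2)$. Eliminating the velocities gives the Hamiltonian constraint

$$
h_1\ell_2+h_2\ell_1+m_1^2m_2^2f=0,\tag{6}
$$

where $f$ depends on $P^2$ through $\sigma$.

In the center-of-mass frame we can use the shift along $x$ to set the $K_i^0$ to their asymptotic values. Equation (6) becomes $\mathbf K^2=(m_1m_2p/E)^2+2m_1^2m_2^2f/(Er)$, which is the Kepler problem. Its radial action $I_r^+$ gives

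$$
\chi^+=2\arctan(a/b),\qquad a=fE/p^2 .\tag{7}
$$

We also need the individual worldlines. Hamilton's equations are $dx_i/ds=V_i+\beta P$ and $m_1m_2\,dK_1/ds=-h_1K_2-h_2K_1$, with $m_1m_2V_1=\ell_2K_1+h_2x$. Using Eq. (6) and $K_1\cdot K_2=m_1m_2\sigma-h_1-h_2$, they become linear:

$$
\frac{d\ell_1}{ds}=\frac{m_1}{m_2}\ell_2-\sigma\ell_1-m_1m_2f,\qquad
\frac{dV_1}{ds}=\sigma V_1+\frac{m_2}{m_1}V_2-\Big(\frac{\ell_1}{m_1^2}-f\Big)P .\tag{8}
$$

For body 2, exchange the labels and reverse $s$.

Let $\theta_1+\theta_2=\theta$ be the center-of-mass rapidities, with $c_i=\cosh\theta_i$ and $s_i=\sinh\theta_i$. Put $\xi=ps$, $\xi_1=\xi+\theta_2$, $\xi_2=\xi-\theta_1$, $C_i=\cosh\xi_i$ and $S_i=\sinh\xi_i$. Omitting the direction normal to the orbit, the solution is

$$
\begin{aligned}
p\,x_1&=\big(Bc_1S_1+\Lambda\xi_1+p\,t_0,\;\;pB-as_1C_1,\;\;bs_1S_1\big),\\
p\,x_2&=\big(Bc_2S_2+\Lambda\xi_2,\;\;as_2C_2,\;\;-bs_2S_2\big),
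\end{aligned}\tag{9}
$$

where $B^2=a^2+b^2$ and $\Lambda=Ep\,(f/p)'$. The condition $x^2=0$ requires $x^0=B\cosh\xi-a$, which fixes

$$
t_0=-E\kappa .\tag{10}
$$

The solution is thus a time-symmetric pair of hyperbolas, offset in time by $t_0$. From now on dots denote proper-time derivatives, and $\alpha_i=\dot u_i$. Equation (9) gives

$$
\frac{d\tau_1}{ds}=\rho_2=BC_1-ac_2+\beta m_1,\qquad \alpha_1^2=-\frac{f^2m_2^2}{\rho_2^4},\tag{11}
$$

and similarly for body 2.

For the PM expansion, let $\bar u_1=(c_1,0,s_1)$, $\bar u_2=(c_2,0,-s_2)$ and $\hat b=(0,1,0)$. Let $e_1=(\bar u_1-\sigma\bar u_2)/p$ and $e_2=(\bar u_2-\sigma\bar u_1)/p$. To first order in $G$, the deflections $v_i=u_i-\bar u_i$ are

$$
v_1=\frac{m_2}{bC_1}\Big[\frac fp(e_1-S_1\hat b)+\beta\bar u_2\Big],\qquad
v_2=\frac{m_1}{bC_2}\Big[\frac fp(e_2+S_2\hat b)+\beta\bar u_1\Big].\tag{12}
$$

For independent points on the undeflected lines, $x\cdot v_i=O(\beta)$. With $\xi_\pm=\xi_1\pm\xi_2$, their separation is $x^2=(b/p)^2(\cosh\xi_--\sigma)(\cosh\xi_++\sigma)$.

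## Evaluating the Radial Action

Replace $t_0$ in Eq. (9) by a free offset $\eta$, and let $\mathcal F(\eta)$ be the interaction term computed with $\mathcal G_+$. Its logarithmic divergence at large times is independent of $\eta$. By time reversal, $\mathcal G_-$ gives $\mathcal F(-\eta)$, and the curves solve the $\mathcal G_\pm$ models at $\eta=\pm t_0$. No net energy is transferred in these solutions, so $\mathcal F_\eta(t_0)=0$.

We use the curves with $\eta=0$ as trial trajectories for the time-symmetric action (3). Let $\alpha^{\rm s}(\eta)$ and $\alpha^{\rm o}(\eta)$ be half the sum and half the difference of the accelerations that $\mathcal G_\pm$ impart to body 1. A straight line has equal retarded and advanced fields, so $\alpha^{\rm o}=O(G^2)$. Expanding $\alpha_1=\alpha^{\rm s}(\pm t_0)\pm\alpha^{\rm o}(\pm t_0)$ in $t_0=O(G)$ gives, up to $O(G^4)$,

$$
\alpha^{\rm o}=-t_0\partial_\eta\alpha^{\rm s},\qquad
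\dot w_1\equiv\alpha^{\rm s}(0)-\alpha_1=-\tfrac12t_0^2\partial_\eta^2\alpha^{\rm s}-t_0\partial_\eta\alpha^{\rm o}.\tag{13}
$$

The trial curves therefore violate the equations of motion only at $O(G^3)$. The radial action is stationary at fixed $E$ and $J$, so the error is quadratic in this violation. At leading order it can be computed with the free kinetic term:

$$
I_r=I_r^++\mathcal F(0)-\mathcal F(t_0)+\sum_i\frac{m_i}{2}\int w_i^2\,d\tau_i+O(G^7).\tag{14}
$$

The function $\mathcal F$ is constant at order $G$. At order $G^2$ one line is straight, so $\mathcal F$ is even in $\eta$. Thus $t_0^3\mathcal F_{\eta\eta\eta}(t_0)=O(G^6)$, and

$$
I_r=I_r^++\tfrac12\kappa^2Z+O(G^6),\qquad Z=E^2\mathcal F_{\eta\eta}(t_0).\tag{15}
$$

To compute $Z$, add total derivatives so that $E\partial_\eta$ becomes $\mathcal D=E\partial_\eta-m_1\partial_{\tau_1}+m_2\partial_{\tau_2}$. Then $\mathcal Dx=Q\equiv P-m_1u_1-m_2u_2$ and $\mathcal DQ=m_1^2\alpha_1-m_2^2\alpha_2$. The terms linear in $\mathcal DQ$ and $\dot\alpha_i$ combine into the equations of motion, leaving

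$$
\begin{aligned}
Z&=-\sum_im_i^3\int\alpha_i^2\,d\tau_i+Z_\times,\\
Z_\times&=m_1m_2\iint d\tau_1d\tau_2\Big[f_\gamma Q^\mu Q^\nu\partial_\mu\partial_\nu+2(\mathcal Df_\gamma)\,Q\cdot\partial-2\beta m_1m_2\,\alpha_1\cdot\alpha_2\Big]\mathcal G_+ .
\end{aligned}\tag{16}
$$

For $\beta=0$ this can be evaluated to all orders in $G$. On the light ray, $Q=Ax$ and $\alpha_1\cdot x=fm_2/\rho_2$. It follows that $x\cdot Q$ vanishes there to second order, while $Q^2\simeq-A^2x^2$. Hence $Q^\mu Q^\nu\partial_\mu\partial_\nu\mathcal G_+=2A^2\mathcal G_+$, and

$$
Z\big|_{\beta=0}=f^2m_1^2m_2^2\int ds\Big[\frac{m_1}{\rho_2^3}+\frac{m_2}{\rho_1^3}+\frac{2fm_1m_2}{\rho_1^2\rho_2^2}\Big].\tag{17}
$$

For $\beta\neq0$ we need $Z_\times$ only at its leading order, $G^3$. Both $x\cdot Q$ and $\mathcal Df_\gamma$ are then $O(\beta)$, so only the $Q^2$ and $\alpha_1\cdot\alpha_2$ terms survive. Equation (12) gives

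$$
Q^2=\frac{2m_1^2m_2^2}{b^2C_1C_2}\Big[\frac{f^2}{p^2}(\sigma-\cosh\xi_-)-2f\beta\Big],\qquad
\alpha_1\cdot\alpha_2=\frac{m_1m_2f^2}{b^4}\,\frac{1+\sigma S_1S_2}{C_1^3C_2^3}.
$$

The delta functions fix $\xi_-$. The remaining integrals $\int d\xi_+(\cosh\xi_++\sigma)^{-n}$ equal $2\Delta$, $-2\Delta'$ and $\Delta''$ for $n=1,2,3$. In units of $f^2m_1^3m_2^3/(pb^4)$, the two terms are $-8\Delta'(f-2\beta\sigma)$ and $8\beta(\sigma\Delta'+p^2\Delta'')$. Since $p^2\Delta''+3\sigma\Delta'+\Delta=0$, their sum is $-8\kappa$.

Equation (11) also gives $p\int ds/\rho_2^3=\pi/(2b^3)+4(ac_2-\beta m_1)/b^4+\dots$. Combining these results,

$$
Z=f^2m_1^2m_2^2\Big[\frac{\pi(m_1+m_2)}{2pb^3}-\frac{4(f/p)'\,\mathcal M}{b^4}\Big]+O(G^4).\tag{18}
$$

At sixth order we set $\beta=0$. Write $t_0\partial_\eta=-\kappa(m_1\partial_1+m_2\partial_2)$, where $\partial_i$ translates line 1 along $\bar u_i$. At leading order $\partial_1$ acts as $d/d\tau_1$, and $\partial_2\alpha^{\rm s}=0$. Define $Y_1$ by $\dot Y_1=\partial_2\alpha^{\rm o}$, with $Y_1\to0$ at early times. Equation (13) becomes

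$$
\alpha^{\rm o}=\kappa m_1\dot\alpha_1,\qquad w_1=\tfrac12\kappa^2m_1^2\dot\alpha_1+\kappa m_2Y_1 .
$$

Let $z_1$ be the displacement of body 1, so that $\ddot z_1=\alpha_1$. The leading even and odd parts of $\mathcal F$ that depend on $\eta$ are

$$
\mathcal F^{\rm s}=-m_1\int z_1\cdot\alpha^{\rm s}d\tau_1+(1\leftrightarrow2),\qquad \mathcal F^{\rm o}=-m_1\int z_1\cdot\alpha^{\rm o}d\tau_1 .
$$

Integration by parts gives

$$
\begin{aligned}
E^4\partial_\eta^4\mathcal F^{\rm s}&=m_1^5\!\int\dot\alpha_1^2\,d\tau_1+(1\leftrightarrow2),\\
E^3\partial_\eta^3\mathcal F^{\rm o}&=\int\big(\kappa m_1^5\dot\alpha_1^2+3m_1^3m_2\,\dot\alpha_1\cdot Y_1\big)d\tau_1+(1\leftrightarrow2).
\end{aligned}
$$

These enter $\mathcal F(0)-\mathcal F(t_0)$ with coefficients $-\kappa^4/8$ and $\kappa^3/6$. Equation (14) then yields

$$
I_{r,6}=\tfrac12\kappa^2Z\big|_{G^4}+\Big[\int d\tau_1\Big(\tfrac16\kappa^4m_1^5\dot\alpha_1^2+\kappa^3m_1^3m_2\,\dot\alpha_1\cdot Y_1+\tfrac12\kappa^2m_1m_2^2Y_1^2\Big)+(1\leftrightarrow2)\Big].\tag{19}
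$$

For the first term, expand Eq. (17) using $\int d\xi/(C_1^3C_2^2)=3\pi/[2(1+\sigma)^2]$:

$$
Z\big|_{G^4}=\frac{\pi f^4m_1^2m_2^2}{p^5b^5}\Big[\tfrac34(3\sigma^2-1)(m_1^3+m_2^3)+\tfrac92(2\sigma-1)m_1m_2(m_1+m_2)\Big].
$$

For the others, note that $\partial_2$ replaces the displacement of line 2 by $v_2$. Since $x\cdot v_2=0$, the resulting acceleration is $\dot Y_1=2m_2f\int d\tau_2\,v_2\operatorname{sgn}(x^0)\,\delta'(x^2)$. Writing $Y_1=m_1m_2f^2(y_ee_2+y_b\hat b)/(2p^2b^3)$, this reads

$$
\frac{d(y_e,y_b)}{d\xi_1}=\sum_\pm\Big[\frac{p\,(-S_2,1)}{C_1C_2^3}\pm\frac{(1,S_2)}{C_1^2C_2}\Big]_{\xi_2=\xi_1\mp\theta}.
$$

With $C=C_1$, $S=S_1$ and $\Pi=S^2+\sigma^2$, the solution is

$$
y_e=-\arctan\frac pC+\frac{pC}{\Pi}+\frac{2p^3S^2}{C\Pi^2},\qquad y_b=-\frac{2p^3\sigma S}{C\Pi^2}.
$$

Equation (12) gives $\dot\alpha_1=(m_2fp/b^3)\,[(2C^{-3}-3C^{-5})e_1+3SC^{-5}\hat b]$. We also have $e_i^2=-1$, $e_1\cdot e_2=\sigma$ and $d\tau_1=b\,dS/p$. Integration by parts removes the arctangents and leaves rational integrals:

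$$
\begin{aligned}
\int\dot\alpha_1^2\,d\tau_1&=-\frac{f^2m_2^2p}{b^5}\int dS\Big[\frac4{C^6}-\frac3{C^8}\Big]=-\frac{9\pi}{16}\frac{f^2m_2^2\,p}{b^5},\\
\int\dot\alpha_1\cdot Y_1\,d\tau_1&=\frac{\sigma f^3m_1m_2^2}{2pb^5}\int dS\Big[\frac{3C^2-4}{C^4\Pi}+\frac{4p^2S^2}{C^4\Pi^2}\Big]=\frac{3\pi}{2}\frac{f^3m_1m_2^2\,p}{(1+\sigma)^3b^5},\\
\int Y_1^2\,d\tau_1&=-\frac{f^4m_1^2m_2^2}{4p^3b^5}\int dS\Big[\frac{C^2-2S^2}{\Pi^2}+\frac{4p^2S^2}{C^2\Pi^2}\Big]=-\frac{\pi}{8}\frac{f^4m_1^2m_2^2\,p\,(3\sigma+1)}{\sigma^3(1+\sigma)^3b^5}.
\end{aligned}
$$

## Evaluating the Energy Loss

The radiated energy in Eq. (4) is the work done against the time-odd half of the retarded field. Our counting of powers of $g$ still applies, since a radiative exchange within one line has $N_1\ne N_2$. For the two highest powers, the work equals $2\mathcal F_\eta(0)=-2t_0\mathcal F_{\eta\eta}(t_0)+O(G^5)$. The $O(G^3)$ error in the trial curves also enters only at $G^5$. Thus

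$$
P\cdot P_{\rm rad}=2\kappa Z+O(G^5)\qquad\text{(two highest powers of }g\text{)}.\tag{20}
$$

We now show that at order $G^4$ this formula, with $Z$ given by Eq. (18), is exact in $g$.

Mass polynomiality gives $P^{(4)}_{\rm rad}=m_1^2m_2^2(m_1R_1+m_2R_2)$, so it suffices to consider $m_2\ll m_1$. The background is then $ds^2=dX^2-(4Gm_1/r)(U_1\cdot dX)^2$.

In the gauge $h_{MN}U_1^N=0$, a perturbation neither couples to body 1 nor deflects it. Its independent components are $h_{ij}=\varepsilon_{ij}e^{i\omega t}\psi$, with $\varepsilon_{ij}$ traceless. The indices run over space and the compact direction orthogonal to $n_1$. The curvature term in their field equation is proportional to $h_{MN}U_1^MU_1^N=0$, so

$$
\big[\nabla^2+\omega^2(1+4Gm_1/r)\big]\psi=0 .\tag{21}
$$

Transversality fixes the other components. The coupling to the probe becomes $\int d\tau\,e^{i\omega t}\varepsilon_{ij}D^iD^j\psi$, where $D^i=\dot X^i+g\,\partial_i/(i\omega)$ and the derivatives act only on $\psi$. For emission along $\hat{\mathbf k}$, with $\nu=2Gm_1\omega$, the Coulomb wave is

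$$
\psi=e^{\pi\nu/2}\,\Gamma(1-i\nu)\oint\frac{dz}{2\pi i}\,z^{i\nu-1}(z-1)^{-i\nu}e^{i\omega[zr-(1-z)\hat{\mathbf k}\cdot\mathbf x]},\tag{22}
$$

where the contour encircles $[0,1]$. The probe geodesic is $\mathbf x=(B-a\cosh\xi,\,b\sinh\xi,\,0)$, $r=B\cosh\xi-a$ and $t=(\sigma B\sinh\xi+\Lambda\xi)/p$, with $d\tau=r\,d\xi/p$ and $E=m_1$.

We shift the $\xi$ contour by $i\pi/2$. The only singularity on the way is a pole at $r=0$. There $r_\xi=ib$, $t_\xi=2pa/g$, $\mathbf x_\xi=\lambda\mathbf x$ and $r_{\xi\xi}=\lambda r_\xi$, with $\lambda=a/(ib)$. The singular terms multiplying the exponential are

$$
x^ix^j\Big[\frac{(p\lambda+gz)^2}{r}-\frac{g^2z}{i\omega r^2}\Big].
$$

Their residue is proportional to

$$
p^2-\frac{g^2}{a}\,z\Big[\frac1{i\omega}-(1-z)\,\hat{\mathbf k}\cdot\mathbf x\Big].
$$

The $z$ derivative of $z^{i\nu}(z-1)^{1-i\nu}e^{i\omega z\hat{\mathbf k}\cdot\mathbf x}$ integrates to zero. This replaces $z[\,\cdots]$ by $\nu/\omega=2Gm_1$. The residue therefore vanishes, because $a=2Gm_1g^2/p^2$.

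The shift extracts a factor $e^{-\pi\omega\Lambda/2p}$. On the new contour $\cosh\xi$ and $\sinh\xi$ are imaginary. Up to a sign, complex conjugation of the remaining double integral is then equivalent to $G\to-G$ at fixed $b$, combined with reflection of $\hat b$. The pole crosses the contour under this operation, but it has no residue.

The weights $\omega_i=\bar u_i\cdot k$ are invariant under the reflection. In their moments, the only correction of relative order $G$ therefore comes from the prefactors, whose squared modulus is $1+\pi m_1\omega_1[2G-(f/p)']+O(G^2)$. Adding the term with $1\leftrightarrow2$ gives

$$
P\cdot P^{(4)}_{\rm total}=\pi\big[2G-(f/p)'\big]M_2,\qquad M_2=\int(P\cdot k)^2\,dN_0,\tag{23}
$$

where $dN_0$ is the tree-level number spectrum. The moment $M_2$ is even in $p$, since the leading loss is odd and each frequency carries a further power of $p$. The term $2G$ is thus the even, rescattering part. The odd part, which enters Eq. (4), is $-\pi(f/p)'M_2$.

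It remains to find how $M_2$ depends on $g$. In light-cone gauge, the known tree amplitude [13] is proportional to

$$
g^2\,\frac{L^iL^j-W^iW^j}{\mathbf q_1^2\mathbf q_2^2},\qquad \mathbf L=\mathbf q_2-\frac{\mathbf q_2^2}{\mathbf k^2}\mathbf k,\qquad \mathbf W=\frac{|\mathbf q_1||\mathbf q_2|}{\mathbf k^2}\mathbf k .
$$

Here $k=q_1+q_2$, and bold vectors are components orthogonal to $U_1$ and $U_2$. Thus $\mathbf q_i^2=-q_i^2$ and $\mathbf k^2=2\omega_1\omega_2/g$.

Contract this with a second copy having momenta $\tilde q_1=q_1-q$ and $\tilde q_2=q_2+q$. Terms containing $\mathbf W$ depend on at most one of the two sets of momenta, so they are contact terms in $b$. The rest is

$$
\frac{g^4}{4\,\mathbf q_1^2\mathbf q_2^2\tilde{\mathbf q}_1^2\tilde{\mathbf q}_2^2}\Big[\mathbf q^2-g\,\frac{\mathbf q_1^2\tilde{\mathbf q}_2^2+\tilde{\mathbf q}_1^2\mathbf q_2^2}{2\omega_1\omega_2}\Big]^2 .\tag{24}
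$$

With the weight $(P\cdot k)^2$, the $g^4$ term is $\mathbf q^4$ times a positive integral. On shell, $e^{-\theta}\le\omega_1/\omega_2\le e^{\theta}$, so this integral is bounded by a constant times

$$
\int_0^\infty\omega^3d\omega\int\frac{d^2\mathbf l}{(\mathbf l^2+\omega^2)^2\,[(\mathbf l-\mathbf q)^2+\omega^2]^2}<\infty .
$$

By dimensional analysis the $g^4$ term is then a finite multiple of $\mathbf q^2$, which is again a contact term.

Hence $M_2$ contains only $g^5$ and $g^6$. Both coefficients are fixed by comparing Eq. (23) with Eq. (20). Since $f^2\kappa$ contains exactly these two powers, we obtain, for all $\phi$ and all masses,

$$
P\cdot P^{(4)}_{\rm rad}=-\frac{8f^2\kappa\,(f/p)'\,m_1^2m_2^2\,\mathcal M}{b^4}.\tag{25}
$$

## Results

Equations (2), (4) and (25) give the complete 5PM divergence:

$$
\boxed{\;\tilde I^{\rm 2SF,div}_{r,5}=2\Delta\,\tilde I^{\rm 1SF,div}_{r,5}=32\,c_\phi^2\,\Delta\,\big(c_\phi\Delta'-2\Delta\big)\Big(2+\frac{\sigma c_\phi}{p^2}\Big).\;}\tag{26}
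$$

This proves the relation proposed in Eq. (16) of Ref. [7]. With $\bar\sigma=\sigma-1$, the ratio is $4\operatorname{arcsinh}\sqrt{\bar\sigma/2}\,/\sqrt{\bar\sigma(\bar\sigma+2)}$. The formula printed there lacks the factor $(\bar\sigma+2)^{-1/2}$, which its own series requires.

Equations (7), (15) and (18) give the two highest coefficients of the finite part:

$$
\boxed{\;\tilde I^{\rm 2SF,fin}_{r,5}=-c_\phi^6\Big[\frac{8(1+2\sigma^2)}{5p^8}+\frac{32\sigma\Delta\Delta'^2}{p^2}\Big]+64\,c_\phi^5\,\Delta\Delta'\Big[\frac{2\sigma\Delta}{p^2}-\Delta'\Big]+O(c_\phi^4).\;}\tag{27}
$$

The corresponding 1SF terms are

$$
\tilde I^{\rm 1SF,fin}_{r,5}=-c_\phi^6\Big[\frac{16\sigma}{5p^8}+\frac{16\sigma\Delta'^2}{p^2}\Big]+32\,c_\phi^5\,\Delta'\Big[\frac{2\sigma\Delta}{p^2}-\Delta'\Big]+O(c_\phi^4).\tag{28}
$$

The $c_\phi^5$ coefficients have ratio $2\Delta$, which proves the second observation of Ref. [7]. At $c_\phi^6$ the relation is broken only by the Kepler term (7).

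At sixth order, Eq. (19) gives

$$
\boxed{\;I_{r,6}=\frac{64\pi G^6c_\phi^{12}m_1^2m_2^2\,\Delta'^2}{b^5}\Big[(m_1^3+m_2^3)H_1+m_1m_2(m_1+m_2)H_2\Big]+O(c_\phi^{11}),\;}\tag{29}
$$

with 1SF and 2SF functions

$$
H_1=\frac{3(3\sigma^2-1)}{8p^5}-\frac{3p\,\Delta'^2}{32},\qquad
H_2=\frac{9(2\sigma-1)}{4p^5}+\frac{3p\,\Delta'}{2(1+\sigma)^3}-\frac{p\,(3\sigma+1)}{16\sigma^3(1+\sigma)^3}.
$$

The corresponding angle is $\chi_6=5I_{r,6}/J$.

No coefficient of Ref. [7] was used as input, so its four-loop series provides independent checks. With $\Delta=1-\bar\sigma/3+2\bar\sigma^2/15-2\bar\sigma^3/35+\dots$, Eq. (26) expands to

$$
\frac{\tilde I^{\rm 2SF,div}_{r,5}}{16c_\phi^2}=c_\phi^2\Big(-\frac1{3\bar\sigma}+\frac{19}{90}-\frac{41\bar\sigma}{1260}\Big)-c_\phi\Big(\frac2{\bar\sigma}+1-\frac{173\bar\sigma}{90}\Big)-\Big(8-\frac{16\bar\sigma}3+\frac{136\bar\sigma^2}{45}\Big)+\dots
$$

All nine numbers agree with Ref. [7], as do the nine printed for the 1SF divergence. Equation (27) expands to

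$$
\frac{\tilde I^{\rm 2SF,fin}_{r,5}}{16}=c_\phi^6\Big(-\frac3{160\bar\sigma^4}+\frac1{80\bar\sigma^3}-\frac3{320\bar\sigma^2}-\frac{293}{2880\bar\sigma}\Big)+c_\phi^5\Big(-\frac4{3\bar\sigma}+\frac{38}{45}\Big)+\dots
$$

The first two terms in each bracket are printed in Ref. [7] and agree. We have not compared with the higher terms in its ancillary file. At order $G^3$ and $\phi=\pi/2$, Eq. (20) also reproduces the rational and arccosh terms of the known energy loss [14].

The sixth-order result has only internal checks. At small velocity $Y_1\to\kappa m_1\dot\alpha_1$, as it must, because $\partial_2$ and $\partial_1$ then coincide. For $m_2\ll m_1$, the heavy body's velocity in the symmetric model is the average of two time-shifted copies of $u_1$. The correction to $I_r^+$ is then $-\frac{m_1}{8}\int[u_1(t+t_0)-u_1(t-t_0)]^2dt$. Its expansion reproduces the 1SF terms of Eqs. (15) and (19), including the coefficient $1/6$.

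## Discussion

The two relations observed in Ref. [7] have a common origin. The pole is $-G\kappa Z/\epsilon$, and the finite correction to Kepler motion is $\kappa^2Z/2$. The factor $\kappa$ is independent of the masses, while the $G^3$ term of $Z$ depends on them through $\mathcal M=m_1^2+m_2^2+2m_1m_2\Delta$.

The divergence is proportional to $(f/p)'$, the coefficient of the logarithmic time delay. It therefore vanishes for all mass ratios when $\cos\phi=(2-\sigma^2)/\sigma$. For each $0<\phi\le\pi$ this happens at one value $1<\sigma\le2$.

Apart from poles at $\sigma=1$, the nearest singularity of Eqs. (26)–(28) is at $\sigma=-1$. Their series in $\bar\sigma$ thus have radius of convergence two. At sixth order $H_2$ has a pole at $\sigma=0$, which halves this radius. In the variable $x$ defined by $\sigma=(1+x^2)/(2x)$, the new pole lies at $x=\pm i$, outside the disc $|x-1|<1$. For this coefficient, the expansion in $x$ advocated in Ref. [7] therefore still converges for all physical velocities.

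The ordering in $c_\phi$ is an exact grading of the answer, but it is not a physical approximation, since $|c_\phi|\le\sigma+1$. Equations (27)–(29) determine individual coefficients and should not be read as estimates of the full angle.

## Conclusions

We obtained the complete 5PM 2SF tail divergence of $\mathcal N=8$ supergravity in closed form, together with the two highest coefficients of the finite part. We also obtained the highest coefficient at 6PM. To our knowledge, this is the first 2SF term at that order in a gravitational theory that is known exactly in velocity.

The coefficients of $c_\phi$ through $c_\phi^4$ in the finite 5PM part involve bulk graviton vertices and remain known only as series. We have not addressed whether they are free of Calabi–Yau functions, nor computed the finite radiation-region terms. The curves (9) solve the leading time-symmetric problem through $O(G^2)$, and they provide a starting point for adding the bulk vertices perturbatively.

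## References

[1] T. Damour, arXiv:1912.02139.

[2] Z. Bern, E. Herrmann, R. Roiban, M. S. Ruf, A. V. Smirnov, S. Smith and M. Zeng, arXiv:2512.23654.

[3] M. Driesse, G. U. Jakobsen, G. Mogull, C. Nega, J. Plefka, B. Sauer and J. Usovitsch, arXiv:2601.16256.

[4] G. Brunello, arXiv:2610.42057; *Exact static two-body gravitational potential at second self-force order*, arXiv:2612.38792; see also arXiv:2612.37374.

[5] S. Caron-Huot and Z. Zahraee, arXiv:1810.04694; J. Parra-Martinez, M. S. Ruf and M. Zeng, arXiv:2005.04236.

[6] Z. Bern, E. Herrmann, R. Roiban, M. S. Ruf, A. V. Smirnov, V. A. Smirnov and M. Zeng, arXiv:2406.01554.

[7] Z. Bern, E. Herrmann, R. Roiban, M. S. Ruf, A. V. Smirnov, V. A. Smirnov and M. Zeng, arXiv:2509.17412.

[8] Y. F. Bautista, S. De Angelis, D. A. Kosower, D. O'Connell and M. Sergola, arXiv:2611.31369.

[9] A. Staruszkiewicz, Ann. Phys. (Leipzig) **25**, 362 (1970); R. A. Rudd and R. N. Hill, J. Math. Phys. **11**, 2704 (1970); A. Duviryak, V. Shpytko and V. Tretyak, arXiv:hep-th/9812125.

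[10] E. B. Hollander and J. De Luca, arXiv:math-ph/0303044.

[11] S. Foffa and R. Sturani, arXiv:1907.02869; L. Blanchet, S. Foffa, F. Larrouturou and R. Sturani, arXiv:1912.12359; G. Cho, G. Kälin and R. A. Porto, arXiv:2112.03976.

[12] A. Herderschee, R. Roiban and F. Teng, arXiv:2303.06112; A. Georgoudis, C. Heissenberg and I. Vazquez-Holm, arXiv:2303.07006; C. Heissenberg, arXiv:2501.02904.

[13] W. D. Goldberger and A. K. Ridgway, arXiv:1611.03493; A. Luna, I. Nicholson, D. O'Connell and C. D. White, arXiv:1711.03901; P. Di Vecchia, C. Heissenberg, R. Russo and G. Veneziano, arXiv:2104.03256.

[14] E. Herrmann, J. Parra-Martinez, M. S. Ruf and M. Zeng, arXiv:2104.03957.
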